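\documentclass{llncs}
\usepackage{amsmath,amssymb,xspace}
\def\tsat{\textsc{3-SAT}\xspace}
\def\ids{\textsc{Min Independent Dominating Set}\xspace}
\def\mip{\textsc{Max Induced Path}\xspace}
\def\mtree{\textsc{Max Induced Tree}\xspace}
\def\gis{\textsc{Gap IS}}
\def\opt{\mathrm{opt}}
\def\F{\mathbb{F}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Beating the Baseline in Time-Approximation Trade-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Exhaustive search $r$-approximates \ids, \mip and \mtree in time $r^{O(n/r)}$.
Bonnet, Lampis and Paschos gave conditional lower bounds close to this running
time, which leave open whether the exponent $(n/r)\log r$ has the right order.

For \mip and \textsc{Tree} we show that it does not, whenever both $r$ and
$n/r$ tend to infinity. For $r\le n^{1-\varepsilon}$ our randomized scheme runs
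in time $2^{O((n/r)\sqrt{\log r\log\log r})}$. For \ids we obtain time
$r^{o(n/r)}$ for all $2\le r\le 2^{(\log n)^{1/2-\varepsilon}}$, and even
$2^{o(n/r)}$ for $2\le r\le 2^{(\log n)^{1/4-\varepsilon}}$. For polynomial
ratios we prove that time $r^{o(n/r)}$ is possible for this problem if and only
if the same speed-up is possible for $2$-approximating a multicolored clique.
\end{abstract}

\section{Introduction}

When a problem resists approximation in polynomial time, one may ask how much
time a prescribed ratio $r$ costs. For many graph problems there is an obvious
answer: inspect all sets of at most $n/r$ vertices, in time $r^{O(n/r)}$. Bonnet,
Lampis and Paschos~\cite{BLP} call this performance the \emph{baseline}. Their
main results say that, under the Exponential Time Hypothesis (ETH), it is close
to optimal for \ids, \mip and \mtree.

The exponent of the baseline is the product of two terms: the number $n/r$ of
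vertices to be found, and the $\log r$ bits spent on naming each of them. The
known lower bounds account, approximately, for the first term only. This paper
is about the second. We show that the three problems, which look alike at the
precision of~\cite{BLP}, admit faster schemes for quite different reasons. For
paths and trees we exploit the fact that the expensive instances have an optimal
solution of linear size. For independent domination we use algebraic
cancellation, and we identify the exact obstacle to a speed-up at large ratios.

\medskip
\noindent\textbf{Previous work:} For \ids, an $r$-approximation with exponent
$(n/r)\log r$ appears in~\cite{BCEP}. For \mip and \mtree we know of no scheme
with a smaller order of exponent than the generic one of~\cite{BLP}. On the
negative side, the following was shown, in the spirit of an earlier result on
\textsc{Max Independent Set}~\cite{CLN}.

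\begin{theorem}[\cite{BLP}]\label{thm:blp}
Assume the ETH and let $\varepsilon>0$. Then \ids has no $r$-approximation in
time $O^*(2^{n^{1-\varepsilon}/r^{1+\varepsilon}})$, and for
$r\le n^{1-\varepsilon}$, \mip has none in time $2^{o(n/r)}$.
\end{theorem}

A bound of the first kind is also given there for \mtree. Bansal et
al.~\cite{BCLNN} later saved logarithmic factors in the exponent for
\textsc{Max Independent Set} and \textsc{Coloring}, by randomized branching on
vertices of large degree. Their method discards most of the optimal solution,
which one cannot afford when the solution has to stay connected.

The ETH has recently been refuted~\cite{OpenAI,Claude}. Lower bounds with an
$\varepsilon$ in the exponent survive under the weaker Satisfiability
Hypothesis, but this hypothesis does not see logarithmic factors~\cite{SH}. The
new \tsat algorithms save a factor of about $\sqrt{\log n}$ in the exponent,
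and have been applied to exact problems such as
\textsc{Set Cover}~\cite{CMZ,KKN}. An exact algorithm with such a saving would
beat the baseline only for polylogarithmic~$r$.

\medskip
\noindent\textbf{Summary of results:} Our algorithms rely on no hypothesis.
\begin{itemize}
\item For \ids we give an $r$-approximation with exponent
\[
O\Big(\frac nr\cdot\frac{\log^2(r\log n)\,\log\log n}{\sqrt{\log n}}\Big)
\]
(Theorem~\ref{thm:ids}). This is $o((n/r)\log r)$ as long as
$\log r=o(\sqrt{\log n}/\log\log n)$. For all large $r$, a simple observation
already gives roughly the fourth root of the baseline time
(Theorem~\ref{thm:root}).

\item We reduce $r$-approximating \ids to and from a gap version of
\textsc{Multicolored Clique} with $\Theta(n/r)$ classes of size $r^{\Theta(1)}$
(Theorem~\ref{thm:equiv}). This gives a lower bound of $r^{\Omega(n/r)}$ at
polynomial ratios, under an assumption that is also necessary. It also replaces
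the loss $(nr)^\varepsilon$ in Theorem~\ref{thm:blp} by a polylogarithmic one.

\item For \mip and \mtree we give $r$-approximations with exponent
\[
O\Big(\frac nr\,\log r\cdot\sqrt{\frac{\log z}{z}}\Big),
\qquad z=\log\min\{r,n/r\}
\]
(Theorem~\ref{thm:path}). So the baseline is not optimal at any ratio with
$\omega(1)\le r\le o(n)$. For $r\le n^{1-\varepsilon}$, the distance to the
exponent $n/r$ of Theorem~\ref{thm:blp} drops from $\log r$ to
$O(\sqrt{\log r\log\log r})$.
\end{itemize}
Two questions are not settled here. We do not reach time $2^{O(n/r)}$ for paths
and trees, and we do not derive the gap assumption on cliques from an assumption
on an exact problem.

\section{Preliminaries and Baseline Results}

\subsubsection*{Algorithms}

The input is a graph $G=(V,E)$ of order $n$, and $N[S]$ is the closed
neighborhood of $S$. Logarithms are binary, and $O^*$ hides polynomial factors.
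Randomized algorithms always return a feasible solution and achieve the stated
ratio with probability at least $2/3$. To \emph{guess} an object means to try
all its possible values and keep the best outcome. We often use that an
$n$-element set has at most $(en/s)^s$ subsets of size at most $s\le n$. In
particular, the baseline takes time $O^*((er)^{n/r})$.

For \ids the constant in this exponent is easy to improve.

\begin{theorem}\label{thm:root}
For every $r\ge2$, \ids is $r$-approximable in deterministic time
$O^*((4er)^{n/(4(r-1))})$.
\end{theorem}
\begin{proof}
Extend each independent set of size at most $\lceil n/(4(r-1))\rceil$ to a
maximal one, and return the smallest result. Let $D$ be optimal and $s=|D|$. We
may assume $s\le n/r$, as otherwise every solution is good enough. Assign each
vertex outside $D$ to a neighbor in $D$. The $j$ vertices of $D$ that receive
the most have at least $j(n-s)/s$ neighbors. So for
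$j=\lceil s(n-rs)/(n-s)\rceil\le s$, every independent set containing them has
at most $rs$ vertices. Finally, $s(n-rs)\le n^2/(4r)$ and $n-s\ge n(r-1)/r$, so
$j\le\lceil n/(4(r-1))\rceil$.~\qed
\end{proof}

\subsubsection*{Hardness}

The Satisfiability Hypothesis (SH) is equivalent to the statement that, for all
$\varepsilon>0$, \tsat instances of size $N$ cannot be decided in time
$2^{O(N^{1-\varepsilon})}$~\cite{SH}.

To track logarithmic factors we use the following problem, which is a gap
version of \textsc{Multicolored Clique} in the complement graph. An instance of
$\gis(k,B)$ is a graph whose vertices are partitioned into at most $k$ cliques,
each of size at most $B$. It is promised to have a \emph{transversal}, that is,
an independent set meeting every clique. The task is to find an independent set
meeting more than half of the cliques. Exhaustive search takes time $B^{O(k)}$.
Szeider's $k\times k$ Clique Hypothesis (see~\cite{SH}) says that for $B=k$ the
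\emph{exact} problem has no $2^{o(k\log k)}$ algorithm.

\section{\ids}

In this section we first give a faster scheme for moderate ratios, and then
characterize the complexity of large ratios. Both parts begin with a standard
degree reduction, in the style of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:degree}
Let $D$ be an independent dominating set and $d\ge1$. There is $D_0\subseteq D$
with $|D_0|\le n/d$ such that, for
\[
U=V\setminus N[D_0]\quad\text{and}\quad A=\{v\in U:|N[v]\cap U|\le d\},
\]
the set $D\setminus D_0$ lies in $A$ and dominates $U$. Moreover, for any
independent $S\subseteq A$, the set $D_0\cup S$ is independent, and its maximal
extensions have size at most $|D_0|+|S|+|U\setminus N[S]|$.
\end{lemma}
\begin{proof}
Start from $D_0=\emptyset$. As long as some $v\in D\setminus D_0$ has
$|N[v]\cap U|>d$, add it to $D_0$. Each addition removes more than $d$ vertices
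from $U$. The other claims follow from the definitions.~\qed
\end{proof}

\subsubsection*{A faster scheme}

Write $\psi(n)=\log\log n/\sqrt{\log n}$.

\begin{theorem}\label{thm:ids}
For $2\le r\le2^{\sqrt{\log n}}$, \ids has a randomized $r$-approximation
running in time $2^{O((n/r)\log^2(r\log n)\,\psi(n))}$.
\end{theorem}

A direct encoding as a formula has size at least $n$, which is far too large.
We will instead express the problem as a signed sum whose parts exchange only
$O((n/r)\log^2(r\log n))$ bits.

A \emph{network} over a field $\F$ is a multigraph whose edges, called
\emph{wires}, carry one bit each. Every node has a table that maps the values of
its wires to $\F$. The \emph{value} of the network is the sum, over all
assignments to the wires, of the product of the table entries.

The next lemma is not new. It is a form of the result behind the refutation of
the ETH~\cite{OpenAI,Claude}; see~\cite{KKN,Ring} for versions with wide
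constraints. We include a proof of the form we need. It follows the
interpolation method of~\cite{OpenAI}, as outlined in~\cite{CMZ}, and its
low-rank step is akin to~\cite{AW}.

\begin{lemma}\label{lem:network}
Let $\F$ have characteristic $3$ and size $L^{O(1)}$. Consider a network over
$\F$ with $L$ wires and $O(L)$ nodes, each of degree at most $L^{0.9}$. Its
value can be computed in time $2^{O(L\psi(L))}$.
\end{lemma}
\begin{proof}
Set $b=\lceil\log\log L\rceil$, $g=2^b$, $Q=\lfloor\log L/(20b)\rfloor$,
$\Omega=(\F_2^b)^Q$ and $t=|\Omega|$. Then $L^{1/20}/g\le t\le L^{1/20}$.

\emph{Normal form.} Merge the nodes greedily into $t$ nodes of degree at most
$3L/t$, and name them by the elements of $\Omega$. Orient the wires. For each
ordered pair of nodes, spread its wires evenly over all $t$ nodes as relays; a
relay checks that the bit it forwards equals the bit it receives. Each ordered
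pair now carries at most $6L/t^2+2t$ bits. Pad with bits forced to zero and pack
the bits into symbols from $\{1,\dots,g\}$. We may thus assume that, for all
$a,s\in\Omega$, node $a$ sends exactly $\mu$ symbols to $a+s$. The total number
of symbols is $\ell=t^2\mu=O(L/b)$, and the tables have size $2^{O(L/t)}$.

Let $x_a$ be the list of symbols sent by $a$. Define $X_{s,i,c}\in\F_3^\Omega$
to have entry $1$ at $a$ if the $i$th symbol sent from $a$ to $a+s$ is $c$, and
entry $0$ otherwise. Let $P_s$ be the matrix of translation by $s$. The $i$th
symbol that $a$ receives from $a+s$ is then given by the unit vector
$((P_sX_{s,i,c})_a)_c\in\F^g$. Write the table of $a$ as $f_a(x_a;\cdot)$, and
extend it to be linear in each received vector.

\emph{Splitting a translation.} Fix $s$ and let $J=\{j:s_j\ne0\}$. For $j\in J$,
let $S_j$ translate coordinate $j$ by $s_j$, and put $\Pi_j=(I-S_j)/2$. The
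$\pm1$ characters of $\Omega$ form a common eigenbasis of these matrices over
$\F_3$. On a uniformly random character, the eigenvalues $\xi_j$ of the $\Pi_j$
are independent uniform bits, and $P_s$ has eigenvalue $(-1)^{|\xi|}$.

Let $R=\lceil\sqr t{}\,\rceil$ denote the least integer with
$R^2\ge2Q\ln(2g^3)$. There is a multilinear integer polynomial $p$ of degree at
most $R$ that equals $(-1)^{|\xi|}$ whenever $|\xi|$ is within $R/2$ of $|J|/2$.
Indeed, Newton interpolation on these consecutive integers gives an integer
combination of the $\binom{|\xi|}{i}$ with $i\le R$, and these are the
elementary symmetric polynomials of $\xi$. With indeterminates $y_1,\dots,y_Q$,
put
\[
H_s(y)=p\big((y_j\Pi_j)_{j\in J}\big),\qquad E_s=P_s-H_s(1,\dots,1).
\]
By Hoeffding's inequality, $E_s$ has rank at most $2e^{-R^2/(2Q)}t\le t/g^3$.
Also, if $a_j\ne a'_j$, then the $(a,a')$ entry of $H_s(y)$ is divisible by
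$y_j$.

\emph{The polynomial.} The vector $EX=(E_sX_{s,i,c})_{s,i,c}$ lies in a fixed
$\F_3$-space $\mathcal U$, the product of the images of the $E_s$. Its dimension
is at most $\ell/g^2$. For $u\in\mathcal U$ let
\[
Z_u(y)=\sum_{x:\,EX=u}\ \prod_{a\in\Omega}
f_a\Big(x_a;\big((H_s(y)X_{s,i,c}+u_{s,i,c})_a\big)_{s,i,c}\Big).
\]
The value of the network is $\sum_uZ_u(1,\dots,1)$. As $Z_u$ has degree at most
$\ell R$, each of its monomials has degree at most
$q=\lceil\ell R/Q\rceil=O(L/\sqrt{\log L})$ in some $y_j$. It therefore suffices
to compute $Z_u$ modulo $y_j^{q+1}$ for every $j$.

Fix $j$ and split the nodes into $g$ groups according to $a_j$. A vector
received by $a$ is the sum of a \emph{local} part, which depends only on $u$ and
on the symbols sent by the group of $a$, and of at most $g^2$ \emph{foreign}
parts. Each foreign part is a unit vector multiplied by a scalar. This scalar
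depends on the symbols sent by one other group, and is divisible by $y_j$.
Expand by linearity. Terms with more than $q$ foreign parts vanish modulo
$y_j^{q+1}$, and at most $(e\ell g^2/q)^q=2^{O(qb)}$ terms remain.

For each term, enumerate the contributions of the $g$ groups to $EX$; there are
at most $3^{\ell/g}$ possibilities. Once they are fixed, the sum over $x$ is a
product of $g$ sums, one per group, each with $g^{\ell/g}=2^{O(L/g)}$ summands.
A summand costs $2^{O(L/t)}$ operations on polynomials with $2^{O(\log^2L)}$
coefficients. The total time is $2^{O(qb+L/g)}=2^{O(L\psi(L))}$.~\qed
\end{proof}

The point of the following consequence is that its exponent is proportional to
the number of factors, which may be much smaller than the number of variables.
We identify a set with its indicator vector.

\begin{lemma}\label{lem:sum}
Let $\F$ have characteristic $3$ and size $n^{O(1)}$, let
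$n^{0.99}\le m\le n^{1.01}$, and let $2\le\Delta\le n$. Let $p_1,\dots,p_m$ be
polynomials over $\F$ in $n$ variables, of degree at most $4$ and with at most
$m\Delta$ monomials in total. Given $s$ and weights $w_v\in\F$, we can compute
\[
\sum_{|S|=s}\ \prod_{v\in S}w_v\ \prod_{j=1}^mp_j(S)
\]
in time $2^{O(m\log\Delta\cdot\psi(n))}$.
\end{lemma}
\begin{proof}
Split the polynomials evenly into $\lceil n^{0.2}\rceil$ blocks $\alpha$, and
the variables evenly into $\lceil n^{0.4}\rceil$ blocks $\beta$. Let
$\Lambda_{\alpha\beta}$ be the set of variables of $\beta$ that occur in
$\alpha$, so that $\sum|\Lambda_{\alpha\beta}|\le4m\Delta$. Expand the product
by choosing one monomial from each polynomial. Let
$R_{\alpha\beta}\subseteq\Lambda_{\alpha\beta}$ consist of the variables of
$\beta$ in the monomials chosen in $\alpha$. Then
$\sum_\beta|R_{\alpha\beta}|\le4|\alpha|$.

We sum separately over the $n^{O(n^{0.6})}$ possibilities for all the numbers
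$|R_{\alpha\beta}|$ and $|S\cap\beta|$. For each of them, form a network whose
nodes are the blocks. Join $\alpha$ to $\beta$ by
$\lceil\log\binom{|\Lambda_{\alpha\beta}|}{|R_{\alpha\beta}|}\rceil$ wires,
which encode $R_{\alpha\beta}$. The table of $\alpha$ sums the products of the
coefficients, over the choices of monomials that produce the encoded sets. The
table of $\beta$ sums the products of the weights, over the subsets of $\beta$
that have the prescribed size and contain all the encoded sets. Invalid codes
get value zero. The value of this network is the required partial sum.

Every node has degree $O(n^{0.82})$, and the tables can be filled in time
$2^{O(n^{0.82})}$. The product of the binomial coefficients is at most
$(e\Delta)^{4m}$, so there are $O(m\log\Delta)$ wires. Add dummy nodes and
wires, without changing the value, until there are at least $m$ wires. Then
apply Lemma~\ref{lem:network}.~\qed
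\end{proof}

\begin{proof}[Theorem~\ref{thm:ids}]
Let $k=n/r$, $\rho=r\log n$ and $m=\lceil12k\ln(e\rho)\rceil$. Let $D$ be
optimal, and guess $s=|D|$. We may assume $s\le k$. There are
$2^{O(k\log\rho/\log n)}$ sets of size at most $n/\rho$, which we can afford to
enumerate. So we may assume $s>n/\rho$, and we may guess the set $D_0$ of
Lemma~\ref{lem:degree} for $d=\rho$. If $U$ is empty we are done.

\emph{Domination.} Draw $u_1,\dots,u_m$ uniformly and independently from $U$. A
set that leaves more than $(r-1)s$ vertices of $U$ undominated dominates all the
$u_i$ with probability at most $e^{-ms/(2k)}\le(e\rho)^{-6s}$. There are at most
$(e\rho)^s$ sets of size at most $s$, so with probability $1-o(1)$ this happens
for none of them.

Call $S\subseteq A$ \emph{good} if it is independent, has size $s-|D_0|$, and
dominates all the $u_i$. The set $D\setminus D_0$ is good. By
Lemma~\ref{lem:degree}, any good set yields a solution of size at most $rs$.

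\emph{Independence.} We use a sparse version of the probabilistic polynomials
of Razborov and Smolensky~\cite{Raz,Smo}. Let $\theta=(\log n)/k$, and form $m$
independent random polynomials $q_j$ as follows. Select each edge $uv$ of $G[A]$
with probability $\theta$, and sum the selected monomials $x_ux_v$ with
independent uniform coefficients from $\F_3$. If $S\subseteq A$ spans $f\ge1$
edges, then
\[
\Pr[q_j(S)\ne0]=\tfrac23\big(1-(1-\theta)^f\big)\ge\tfrac13\min\{1,\theta f\}.
\]
If $\theta f\le1$, all the $q_j(S)$ vanish with probability at most $n^{-4f}$.
This event depends only on the edges spanned by $S$, and there are at most
$n^{2f}$ sets of $f$ edges. If $\theta f>1$, the probability is at most
$(e\rho)^{-4k}$, and there are at most $(er)^k$ vertex sets of size at most $k$.
Hence, with probability $1-o(1)$, for \emph{all} $S\subseteq A$ of size at most
$k$, the product $\prod_j(1-q_j(S)^2)$ is $1$ if $S$ is independent and $0$
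otherwise.

\emph{Finding a good set.} With indeterminates $w_v$ and $c_{i,v}$, consider
\[
\Phi=\sum_{\substack{S\subseteq A\\|S|=s-|D_0|}}\ \prod_{v\in S}w_v\
\prod_{i=1}^m\Big(\sum_{v\in S\cap N[u_i]}c_{i,v}\Big)\
\prod_{j=1}^m\big(1-q_j(S)^2\big).
\]
Different sets give different monomials in the $w_v$, so $\Phi\ne0$ if and only
if a good set exists. We test this by substituting random values from an
extension of $\F_3$ of size $\Theta(n^4)$. By the Schwartz--Zippel lemma the
error probability is $O(n^{-2})$.

The substituted sum is of the form treated in Lemma~\ref{lem:sum}, with $2m$
factors and $w_v=0$ outside $A$. The factor of $u_i$ has in expectation at most
$|A|\rho/|U|\le\rho$ monomials. As $G[A]$ has at most $n\rho$ edges, the number
of edges selected for $q_j$ is binomial with mean at most $\rho^2$. So $1-q_j^2$
has $O(\rho^4)$ monomials in expectation. By Markov's inequality, with
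probability $9/10$ we may take $\Delta=O(\rho^4)$; otherwise we abandon the
current guess. A test thus takes time $2^{O(k\log^2\rho\cdot\psi(n))}$.

Finally, go through the vertices of $A$, and set $w_v=0$ permanently whenever a
new test shows that $\Phi$ remains nonzero. If no test errs, the remaining
vertices form a good set.~\qed
\end{proof}

\subsubsection*{An equivalence for large ratios}

The first part of the next theorem uses the familiar gadget of an independent
set that is expensive to leave undominated~\cite{Hal,BLP}. The second part is
the converse: domination adds no difficulty of its own.

\begin{theorem}\label{thm:equiv}
\begin{enumerate}
\item If $B\le r$ and $n\ge4kr$, then $\gis(k,B)$ reduces in deterministic time
$n^{O(1)}$ to $r$-approximating \ids on one graph of order $n$.
\item For every $\varepsilon\in(0,1/2)$ there is $c$ such that, for
$c\le r\le n$ and $k=n/r$, a randomized algorithm $r$-approximates \ids in time
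$r^{3\varepsilon k}n^c$, with at most $r^{3\varepsilon k}$ calls to
$\gis(k,r^c)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, let the cliques be $V_1,\dots,V_\kappa$, where $\kappa\le k$.
For each $i$, add an independent set $I_i$ of more than $2r$ vertices, each with
neighborhood $V_i$. Choose the sizes so that the order is $n$. A transversal is
an independent dominating set of size $\kappa$. A solution that misses $V_i$
contains $I_i$. So a solution of size at most $r\kappa$ misses fewer than
$\kappa/2$ cliques.

For the second part, let $D$ be optimal. After enumerating the at most
$r^{2\varepsilon k}$ sets of size at most $\varepsilon k$, we may assume that
$\varepsilon k<|D|\le k$, and that we know the set $D_0$ of
Lemma~\ref{lem:degree} for $d=r/\varepsilon$. It suffices to find an independent
$S\subseteq A$ with $|S|\le|D\setminus D_0|$ and
$|U\setminus N[S]|\le\varepsilon n/2$. Indeed, the resulting solution has size at
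most $k+\varepsilon n/2\le\varepsilon n\le r|D|$.

\emph{Sampling.} Put each vertex of $U$ in a set $W$ independently with
probability $p=100\log r/(\varepsilon r)$. Apply a Chernoff bound and a union
bound over $(er)^k$ sets. With probability at least $9/10$, every $S$ with
$|S|\le k$ and $|U\setminus N[S]|>\varepsilon n/2$ satisfies
$|W\setminus N[S]|>p\varepsilon n/4$.

Call $v\in A$ \emph{light} if $|N[v]\cap W|\le\lambda$, where
$\lambda=100pd/\varepsilon=O(\varepsilon^{-3}\log r)$. For each $u\in U$, fix in
advance a vertex $f(u)\in D\setminus D_0$ that dominates it. The probability
that $u\in W$ and $f(u)$ is not light is at most
$p(1+pd)/\lambda\le p\varepsilon/50$. So with probability at least $0.84$ there
are at most $p\varepsilon n/8$ such vertices $u$.

\emph{Cliques.} Split $A$ into at most $\lceil k\rceil$ blocks of size at most
$\lceil r\rceil$. The \emph{type} of a light vertex $v\in D\setminus D_0$
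consists of its block and the number $j=|f^{-1}(v)\cap W|$. Guess the multiset of
these types; there are $O(\lambda)^k\le r^{\varepsilon k}$ possibilities. For
each member of the multiset, create a clique of all pairs $(v,Z)$, where $v$ is a
light vertex of the block and $Z$ is a $j$-element subset of $N[v]\cap W$. Also
join $(v,Z)$ to $(v',Z')$ whenever $vv'\in E$ or $Z\cap Z'\ne\emptyset$.

We get $\kappa\le|D\setminus D_0|$ cliques of size at most
$\lceil r\rceil2^\lambda$. For the correct guess they have a transversal, and
their numbers $j$ sum to at least $|W|-p\varepsilon n/8$. Let
$\eta=\varepsilon^3/800$, and take any independent set that misses at most
$\eta\kappa$ cliques. Its first coordinates form an independent set
$S\subseteq A$. Its second coordinates are disjoint, so
\[
|W\setminus N[S]|\le p\varepsilon n/8+\eta k\lambda=p\varepsilon n/4 .
\]
Thus $S$ is as required.

\emph{Amplification.} We may assume $\kappa\ge1$. Draw $\kappa$ random tuples of
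$\lceil16/\eta\rceil$ cliques each. Except with probability
$4^\kappa e^{-8\kappa}<1/100$, any set of more than $\kappa/2$ tuples covers all
but at most $\eta\kappa$ cliques. For each tuple, create a new clique whose
vertices are the transversals of the cliques in that tuple. Join two new
vertices if their union is not independent. For large enough $c$ this is an
instance of $\gis(k,r^c)$. The union of any solution to it misses at most
$\eta\kappa$ of the old cliques.~\qed
\end{proof}

\begin{corollary}\label{cor:equiv}
For randomized algorithms, the following are equivalent.
\begin{enumerate}
\item For all $\delta\in(0,1)$ and $\gamma>0$, \ids is $r$-approximable for
$r=n^\delta$ in time $O(r^{\gamma n/r})$.
\item For all $a,\gamma>0$, $\gis(k,k^a)$ is solvable in time $O(k^{\gamma k})$.
\end{enumerate}
Moreover, if $\gis(k,k^a)$ requires time $k^{\Omega(k)}$, then the ratio
$r=n^\delta$ requires time $r^{\Omega(n/r)}$ for every
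$\delta\in[a/(a+1),1)$.
\end{corollary}
\begin{proof}
Given $k$ and $\delta\ge a/(a+1)$, apply the first part of
Theorem~\ref{thm:equiv} with $n=\lceil(4k)^{1/(1-\delta)}\rceil$ and
$r=n^\delta\ge k^a$. Then $(n/r)\log r=\Theta(k\log k)$. This shows that the
first statement implies the second, and proves the last claim. Conversely, apply
the second part with $\varepsilon=\min\{\gamma,1\}/5$. Since $r^c=k^{O(1)}$, each
call can be answered in time $O(r^{\varepsilon k})$. We stop calls that exceed
this bound, verify all answers, and repeat to reduce the error.~\qed
\end{proof}

Combined with a standard PCP, the first reduction also sharpens
Theorem~\ref{thm:blp}.

\begin{corollary}
For every sufficiently large $r$, a \tsat instance of size $N$ reduces in
deterministic time $(Nr)^{O(1)}$ to $r$-approximating \ids on a graph whose order
satisfies $(n/r)\log r\le N\log^{O(1)}N+O(\log r)$.
\end{corollary}
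\begin{proof}
By~\cite{Din}, \tsat has a PCP verifier with perfect completeness, soundness
$1/2$, $O(1)$ queries, and $N'=N\log^{O(1)}N$ random strings, where $N'$ is a
power of two. Its FGLSS graph~\cite{FGLSS} consists of $N'$ cliques of size at
most a constant $c_0\ge2$. It has a transversal if the formula is satisfiable,
and otherwise no independent set larger than $N'/2$. Let $j$ be the largest power
of two with $j\le N'$ and $c_0^j\le r$. Merge the cliques in disjoint tuples of
$j$, as in the amplification above. Now apply Theorem~\ref{thm:equiv} with
$k=N'/j$ and $n=\lceil4kr\rceil$.~\qed
\end{proof}

For instance, under SH this excludes time $2^{(n/r)^{1-\varepsilon}}$ for
$r=n/2^{\sqrt{\log n}}$, a ratio at which Theorem~\ref{thm:blp} gives no
super-polynomial bound.

\section{\textsc{Induced Path and Tree}}

In this section we show that the obstacle of Corollary~\ref{cor:equiv} does not
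arise for \mip and \mtree. The argument is combinatorial and does not use
Lemma~\ref{lem:network}.

\begin{theorem}\label{thm:path}
Let $4\le r\le n/4$ and $z=\log\min\{r,n/r\}$. Both \mip and \mtree have
randomized $r$-approximations running in time
\[
O^*\big(r^{O((n/r)\sqrt{(\log z)/z})}\big).
\]
For fixed $\varepsilon>0$ and $r\le n^{1-\varepsilon}$, this is
$2^{O((n/r)\sqrt{\log r\log\log r})}$.
\end{theorem}

We cut the graph into small pieces with no edges between them, while deleting
few vertices of an optimal solution. Some subtree of the target size then has
few deleted vertices, and only these are guessed at the full price of $\log r$
bits each. The cuts come from the path argument of Gy\'arf\'as~\cite{Gya}. This
argument has been combined with branching on large degrees in algorithms for
graphs without long induced paths~\cite{Bac,GL}. Here we keep growing the
\emph{same} induced path across the levels of the recursion. Either it becomes
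long enough to be returned, or all these levels together delete little.

If $z$ is bounded, the baseline proves the theorem, so assume that $z$ is large.
Set
\[
k=\frac nr,\qquad h=\frac{\log n}{\log k},\qquad
M=\Big\lceil\sqrt{z/\log z}\,\Big\rceil,\qquad K=\lceil khM\rceil .
\]
Then $1\le h\le2(\log r)/z$, $2\le M\le\min\{r,k\}$ and $K\ge\log n$. Fix an
optimal path or tree $T$, and guess $\kappa=\lceil\opt/r\rceil<k+1$. We may
assume $\kappa\ge2$. From now on, a \emph{solution} is a set of exactly $\kappa$
vertices that induces a path (respectively, a tree).

\subsubsection*{The decomposition}

We build a rooted tree. Each \emph{node} has a connected vertex set $C$ and a
\emph{budget} $\beta\ge|C|$. The root has budget $n$, and its set is the
component of $G$ containing $T$, which we guess. A node with $\beta\le KM^2$ is
\emph{small} and has no children. Any other node is \emph{calm} if it has a
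grandparent whose budget is at most $k\beta$. A node that is not small is
processed as follows.
\begin{enumerate}
\item If the node is calm, construct an induced path $P$ with last vertex $q$,
as explained below. If $P$ has at least $\kappa$ vertices, we have found a
solution and stop. Otherwise let $C^\circ=C\setminus N[q]$. If the node is not
calm, let $C^\circ=C$.

\item While the set $H$ of vertices of degree greater than $\beta/K$ in
$G[C^\circ]$ is nonempty, do one of two things. Either \emph{drop} $H$, that is,
delete it from $C^\circ$. Or \emph{draw} a uniformly random $v\in H$, and then
either \emph{accept} it and delete $N[v]$ from $C^\circ$, or \emph{reject} it and
delete nothing.

\item Create a child for each component $C'$ of $G[C^\circ]$, with budget
$\beta|C'|/|C^\circ|$.
\end{enumerate}
The path of a calm node satisfies
\begin{equation}\label{eq:inv}
N[q]\cap C\ne\emptyset\quad\text{and}\quad N[P-q]\cap C=\emptyset .
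\end{equation}
If the parent is not calm, $P$ is a single vertex of the node's own set. Now
suppose that a calm node, with set $C$ and path $P$, has a calm child with set
$C'$. Take a shortest path from $q$ to $C'$ in the connected graph
$G[C\cup\{q\}]$, and append its internal vertices to $P$. There is at least one,
since $C'\cap N[q]=\emptyset$. By~\eqref{eq:inv} and minimality, the result is an
induced path that satisfies~\eqref{eq:inv} for $C'$. In both cases, the last
vertex of the path of a calm node belongs to the set of its parent.

\begin{lemma}\label{lem:branch}
Whatever choices are made in Step 2, the following holds on every branch until a
solution is found. There are $O(kh)$ nodes and at most $K$ acceptances. If the
successive budgets are $\beta_0,\beta_1,\dots$, then the sum of
$\beta_{i-2}/\beta_i$ over the calm nodes is $O(kh)$.
\end{lemma}
\begin{proof}
The budgets do not increase and lie in $[1,n]$, so
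$\sum_i\log(\beta_{i-2}/\beta_i)\le2\log n$. Hence at most $2h+3$ nodes are not
calm. Along consecutive calm nodes the path grows, so there are fewer than
$\kappa$ of them in a row. This bounds the number of nodes. By convexity,
$x\le1+k\log x/\log k$ for $1\le x\le k$. Summing this over the calm nodes, with
$x=\beta_{i-2}/\beta_i$, gives $O(kh)$.

Finally, the ratio $|C^\circ|/\beta$ is at most $1$ at the root and is inherited
by the children. It never increases, and each acceptance decreases it by more
than $1/K$.~\qed
\end{proof}

Let $T_0$ be the set of vertices of degree at most $M$ in $T$. The
\emph{correct} choices are to drop $H$ exactly when $|H\cap T_0|<|H|/M$, and to
accept $v$ exactly when $v\in T_0$.

\begin{lemma}\label{lem:correct}
With the correct choices, with probability $1-o(1)$ no branch has more than
$8MK$ draws. Moreover, if the construction ends without finding a solution, then
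there are a solution $\sigma$ and a nonempty set $Y\subseteq\sigma$ of size
$O(k/M)$ such that every vertex of $\sigma\setminus Y$ lies in a small node.
\end{lemma}
\begin{proof}
Follow the branch of a fixed vertex of $G$. Conditionally on the past, each draw
is accepted with probability at least $1/M$. By a Chernoff bound, the
probability that $8MK$ draws occur with at most $K$ acceptances is at most
$e^{-3K}\le n^{-3}$. A union bound over the vertices gives the first claim.

Let $X$ be the set of vertices of $T$ that lie in no small node. We show that
$|X|=O(n/M)$. Note that each vertex is deleted at most once.
\begin{itemize}
\item At most $2n/M$ vertices of $T$ lie outside $T_0$.
\item The dropped sets contain at most $n/M$ vertices of $T_0$ in total.
\item An acceptance deletes more than $\beta/K>M^2$ vertices. At most $M+1$ of
them lie in $T$, because $T$ is induced. This contributes at most $2n/M$.
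\item Consider Step 1 at a calm node whose grandparent has budget $\beta''$. The
set of its parent contains $q$ and induces a graph of maximum degree at most
$\beta''/K$. So the step deletes at most
$1+\beta''/K\le(2/K)\,\beta\cdot(\beta''/\beta)$ vertices. The budgets of
siblings sum to that of their parent. By induction on the tree, the sum of
$\beta\cdot(\beta''/\beta)$ over all calm nodes is therefore at most $n$ times
the largest sum of $\beta''/\beta$ over the calm nodes of a branch. By
Lemma~\ref{lem:branch}, this contributes $O(nkh/K)=O(n/M)$.
\end{itemize}

Since $\kappa\ge2$ and $r\ge4$, we have $\kappa\le2\,\opt/r\le\opt/2\le\opt-1$.
Root $T$ and partition its edges into subtrees with between $\kappa$ and
$3\kappa$ edges, as follows. While more than $3\kappa$ edges remain, take a
deepest vertex with at least $\kappa$ edges below it. Cut off a minimal union of
its branches with at least $\kappa$ edges; this union has at most $2\kappa$
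edges.

We obtain at least $(\opt-1)/(3\kappa)\ge r/12$ subtrees, and they are disjoint
once their top vertices are removed. One of them thus contains at most
$1+12|X|/r=O(k/M)$ vertices of $X$. Prune it to a subtree $\sigma$ with $\kappa$
vertices, and let $Y$ be $\sigma\cap X$ together with any one vertex of
$\sigma$.~\qed
\end{proof}

\subsubsection*{Combining the pieces}

Fix a nonempty set $Y$, and let $S\subseteq U\setminus Y$. A family $\mathcal F$
of subsets of $U\setminus Y$ \emph{represents $S$ in $U$} if the following holds:
whenever $Z$ is disjoint from $N[U]\cup Y$ and $Y\cup S\cup Z$ is a solution,
$Y\cup S'\cup Z$ is a solution for some $S'\in\mathcal F$.

Representation is transitive, and is preserved when $U$ is enlarged. Suppose
also that $\mathcal F_i$ represents $S_i$ in $U_i$ for $i=1,2$, where
$U_2\cap N[U_1]=\emptyset$. Replacing $S_1$ and then $S_2$ shows that the
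\emph{product} $\{S_1'\cup S_2':S_i'\in\mathcal F_i\}$ represents $S_1\cup S_2$
in $U_1\cup U_2$.

We keep families small with the rank-based approach of Bodlaender et
al.~\cite{BCKN}. Given a set $\mathcal A$ of partitions of $Y$, it finds in time
$|\mathcal A|2^{O(|Y|)}$ a subset $\mathcal A'$ of size at most $2^{|Y|-1}$ with
this property: if a partition has join $\{Y\}$ with some member of $\mathcal A$,
then it does with some member of $\mathcal A'$.

\begin{lemma}\label{lem:reduce}
Any family $\mathcal F$ of subsets of $U\setminus Y$ can be reduced, in time
$O^*(|\mathcal F|2^{O(|Y|)})$, to a subfamily of size $O^*(2^{O(|Y|)})$ that
represents every member of $\mathcal F$ in $U$.
\end{lemma}
\begin{proof}
Discard $S$ if some component of $G[Y\cup S]$ misses $Y$. For paths, also discard
it if this graph has a vertex of degree greater than $2$. No admissible $Z$
completes such a set. Group the other sets by the numbers of vertices and edges
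of $G[Y\cup S]$ and, for paths, by the degrees of the vertices of $Y$ in this
graph. In each group, apply the result above to the partitions of $Y$ given by
the components of $G[Y\cup S]$, and keep one set per retained partition.

If $Y\cup S\cup Z$ is a solution, then every component of $G[Y\cup Z]$ meets $Y$,
and the partitions given by $S$ and $Z$ have join $\{Y\}$. So some retained $S'$
from the group of $S$ makes $G[Y\cup S'\cup Z]$ connected. This graph has
$\kappa$ vertices and $\kappa-1$ edges and, for paths, maximum degree at most
$2$.~\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:path}]
Run the decomposition recursively, exploring all the choices in Step 2, and
abandon a branch once it exceeds $8MK$ draws. The children created in Step 3 are
explored one after the other, independently.

A state of this search is determined by one vertex of its current set $C$ and by
the sequence of events on its branch: rejections, acceptances, drops and moves to
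a child. By Lemma~\ref{lem:branch}, such a sequence has at most $8MK$ rejections
and $O(K)$ other events, since a node has at most one drop. Hence there are
$nM^{O(K)}$ states.

If no solution was found, guess a nonempty set $Y$ of size $O(k/M)$. There are
$(rM)^{O(k/M)}=r^{O(k/M)}$ possibilities. Evaluate the search tree from the
bottom up, applying Lemma~\ref{lem:reduce} after each operation:
\begin{itemize}
\item A small node returns all the subsets of $C\setminus Y$ of size at most $k$.
There are at most $(eKM^2/k)^k=2^{O(K)}$ of them.
\item Step 3 returns the product of the families of the children, formed one
child at a time, or $\{\emptyset\}$ if there are no children.
\item A choice in Step 2 returns the union of the families of its alternatives.
An abandoned branch returns the empty family.
\end{itemize}

By Lemma~\ref{lem:correct}, with probability $1-o(1)$ the search finds a solution
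or contains the whole decomposition given by the correct choices. In the second
case, take $\sigma$ and $Y$ from that lemma. By induction, the family returned at
each node of this decomposition represents $(\sigma\setminus Y)\cap C$ in $C$.
Taking $Z=\emptyset$ at the root, we see that its family contains a set $S$ such
that $Y\cup S$ is a solution.

Up to a polynomial factor, the exponent of the running time is
\[
O\Big(\frac kM\log r+K\log M\Big)
=O\Big(k\log r\,\Big(\frac1M+\frac{M\log M}{z}\Big)\Big)
=O\Big(k\log r\sqrt{\frac{\log z}{z}}\Big).
\]
If $r\le n^{1-\varepsilon}$, then $\varepsilon\log r\le z\le\log r$, which gives
the last claim.~\qed
\end{proof}

\end{document}
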